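\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\mm{{\mathcal M}}
\def\ffi{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Real zeroes and extremals]{On real zeroes and extremal positive positive
definite functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this note is to give a short and elementary proof of a theorem of
Jaming, Matolcsi and R\'ev\'esz: a compactly supported, radial, non-negative and
positive definite function is extremal among such functions as soon as its Fourier
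transform has only real zeroes. Their bound on the number of non-real zeroes comes
out of the same argument.

The proof uses Jensen's inequality and the Poisson integral in a disc, and no
factorization of entire functions. It applies without change to functions that decay
faster than every gaussian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Continuous functions that are both non-negative and positive definite form a convex
cone whose extremal rays are far from being understood. The problem of describing them
is attributed to Choquet, and it is reported as open in \cite{GR}, even on the real
line. Large families of extremals were found by Jaming, Matolcsi and R\'ev\'esz
\cite{JMR}, whose main theorem is the subject of this note.

We keep the notations of \cite{JMR}. Thus
$$
\widehat f(\xi)=\int_{\R^d}f(x)e^{2i\pi\langle x,\xi\rangle}\dd x,
$$
and $\Omega_d^+$ stands for the cone of continuous radial functions on $\R^d$ that are
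\emph{positive positive definite}, meaning non-negative and positive definite. The
\emph{interval} $I(f)$ of $f\in\Omega_d^+$ is the set of $g\in\Omega_d^+$ such that
$f-g\in\Omega_d^+$. We call $f$ an \emph{extremal ray generator}, or an extremal, when
$I(f)$ contains only multiples of $f$.

\medskip

If $f$ has compact support, the radial profiles of $\widehat f$ and of $\widehat g$,
$g\in I(f)$, extend to entire functions $F$ and $G$. According to
\cite[Theorem 3.2]{JMR}, $f$ is extremal when all zeroes of $F$ are real and, more
generally, a non-zero $G$ cannot have more non-real zeroes than $F$. The proof given
there, the only one we know of in the literature, expands $F$ and $G$ in Hadamard
products, sorts their zeroes and cancels the common real ones. The remaining factor of
$G$ is of order at most $1$, so that the Phragm\'en--Lindel\"of principle applies to it
in each quadrant. The products could be replaced by Lindel\"of's theorem on the growth
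of a quotient of entire functions ({\it see} \cite{Lev}), but this exchanges one growth
theorem for another. In both cases the work goes into a pointwise bound for a quotient
whose denominator has infinitely many zeroes.

Our point is that no such bound is needed, because averages over circles are enough. Put
$Q(z^2)=G(z)/F(z)$. Then $Q$ is bounded by $1$ on the real line, and two observations
finish the proof:

--- the mean of $\log^+|Q|$ over the circle of radius $R$ is $O(\sqrt R)$. This is one
line from Jensen's inequality, in which the zeroes of $F$ can only help;

--- if $Q$ is entire, its logarithm $\log|Q|$ at a fixed point is at most $O(1/R)$ times
this mean. Indeed, $\log^+|Q|$ vanishes on the real line, and an odd reflection removes
the constant term of the Poisson kernel.

\noindent Hence $Q$ is constant. Non-real zeroes of $F$ merely add finitely many poles,
which we subtract.

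\medskip

The comparison of $G$ with $F$ on both axes, and the idea of studying a quotient, are
taken from \cite{JMR}. The two observations are classical in themselves. The first is
the computation behind Nevanlinna's first main theorem. The second is a special case of
the integral-mean form of the Phragm\'en--Lindel\"of principle, which goes back to
F. and R. Nevanlinna \cite{NN}, {\it see also} Ahlfors \cite{Ah}; we prove it in a few
lines below. What we contribute is to put them together, so that infinite products and
the order of the quotient disappear from the argument.

\medskip

Section \ref{sec:prelim} lists the textbook facts that we use and fixes a convenient
variable. The theorem is stated and proved in Section \ref{sec:comp}, where we also
relax the assumption on the support. A last section comments on the reach of the method.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic facts}\ \\
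We write $\log^+t=\log\max(1,t)$ and
$$
\mm_R(u)=\frac1{2\pi}\int_{-\pi}^{\pi}u(Re^{i\theta})\dd\theta .
$$
Besides the maximum modulus principle and Liouville's Theorem, we need two facts from a
first course in complex analysis, {\it see e.g.} \cite[Chapters 11 and 15]{Ru}.

\begin{fact}[Jensen's inequality]\label{fact:jensen}\ \\
If $\Phi$ is entire and $\Phi(0)=1$, then $\log|\Phi|$ is integrable on every circle
$|w|=R$, and $\mm_R(\log|\Phi|)\geq0$.
\end{fact}

\begin{fact}[Poisson integral]\label{fact:poisson}\ \\
If $b$ is real and continuous on the circle $|\zeta|=R$, then
$$
h(w)=\frac1{2\pi}\int_{-\pi}^{\pi}
\re\left(1+\frac{2w}{Re^{i\theta}-w}\right)b(Re^{i\theta})\dd\theta
$$
is the real part of a holomorphic function in $|w|<R$, and extends continuously to the
closed disc with boundary values $b$.
\end{fact}

\subsection{Fourier transforms of radial functions}\ \\
For $f\in\Omega_d^+$ with compact support, let
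\begin{equation}
\label{eq:phi}
\Phi_f(w)=\int_{\R^d}f(x)\cos\bigl(2\pi x_1\sqrt w\bigr)\dd x,\qquad w\in\C .
\end{equation}
Since the cosine is even, this is an entire function of $w$. Since $f$ is radial,
$\widehat f(\xi)=\Phi_f(|\xi|^2)$. So $z\mapsto\Phi_f(z^2)$ is the entire extension of
the radial profile of $\widehat f$, which is denoted by
$\mathcal J_{\frac d2-1}(f_0)$ in \cite{JMR}.

The two kinds of positivity of $f$ combine into the single property
\begin{equation}
\label{eq:pos}
\Phi_f\geq0\quad\mbox{on }\R .
\end{equation}
On $[0,+\infty)$ this says that $\widehat f\geq0$, which is Bochner's Theorem. On
$(-\infty,0]$ the cosine in \eqref{eq:phi} becomes a hyperbolic cosine, so that
$\Phi_f$ is even strictly positive there, unless $f=0$. Finally, from $f\geq0$ and
$|\cos z|\leq\cosh|z|$ we get
\begin{equation}
\label{eq:max}
|\Phi_f(w)|\leq\Phi_f(-|w|),\qquad w\in\C .
\end{equation}

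\section{Compactly supported extremals}
\label{sec:comp}

We begin with the reflection argument.

\begin{lemma}
\label{lem:reflect}
Let $E$ be an entire function with $|E|\leq1$ on $\R$. If $\mm_R(\log^+|E|)=o(R)$ as
$R\to+\infty$, then $E$ is constant.
\end{lemma}

\begin{proof}
Fix $w$ with $\im w>0$ and let $R>|w|$. Put $b=\log^+|E|$ on the upper half of the
circle $|\zeta|=R$, and extend $b$ to the lower half by $b(\overline\zeta)=-b(\zeta)$.
As $b(\pm R)=0$, the function $b$ is continuous. Its Poisson integral $h$ vanishes on
$[-R,R]$ by symmetry. Thus $|E|e^{-h}\leq1$ on the boundary of the upper half-disc and,
by the maximum modulus principle, also inside. Since $b$ has mean zero, the term $1$ in
Fact \ref{fact:poisson} contributes nothing, whence
$$
\log|E(w)|\leq h(w)\leq\frac{2|w|}{R-|w|}\,\mm_R(|b|)
\leq\frac{4|w|}{R-|w|}\,\mm_R(\log^+|E|).
$$
Letting $R\to+\infty$ gives $|E|\leq1$ in the upper half-plane. The same holds for
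$w\mapsto E(-w)$, so $E$ is constant by Liouville's Theorem.
\end{proof}

Here is the theorem of \cite{JMR}. Zeroes are counted with multiplicity, and the zero
function is of course left aside.

\begin{theorem}[Jaming, Matolcsi, R\'ev\'esz]
\label{th:main}
Let $f\in\Omega_d^+$, $f\neq0$, have compact support and let $F(z)=\Phi_f(z^2)$.

{\rm(i)} If all zeroes of $F$ are real, then $f$ is an extremal ray generator of
$\Omega_d^+$.

{\rm(ii)} If $F$ has $N<\infty$ non-real zeroes and if $g\in I(f)$, $g\neq0$, then
$G(z)=\Phi_g(z^2)$ has at most $N$ non-real zeroes.
\end{theorem}

\begin{proof}
We may assume that $\Phi_f(0)=\int f=1$. Let $f$ be supported in the ball $B(0,a)$ and
let $g\in I(f)$. Then $g$ and $f-g$ are supported in this ball as well, and
\eqref{eq:pos} applied to both gives $0\leq\Phi_g\leq\Phi_f$ on $\R$. Hence the
meromorphic function
$$
Q=\Phi_g/\Phi_f
$$
has no real pole and satisfies $0\leq Q\leq1$ on $\R$.

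On the circle $|w|=R$, both $|\Phi_f|$ and $|\Phi_g|$ are at most $\Phi_f(-R)$, by
\eqref{eq:max}. So $\max(1,|Q|)\leq\Phi_f(-R)/|\Phi_f|$ there, and Fact
\ref{fact:jensen} yields
\begin{equation}
\label{eq:mean}
\mm_R(\log^+|Q|)\leq\log\Phi_f(-R)\leq2\pi a\sqrt R .
\end{equation}

(i) Here $\Phi_f$ has only real zeroes, so $Q$ is entire. By \eqref{eq:mean} and Lemma
\ref{lem:reflect}, $Q$ is a constant $\lambda\in[0,1]$. Thus
$\widehat g=\lambda\widehat f$ and $g=\lambda f$.

(ii) As $\Phi_f>0$ on $(-\infty,0]$, the non-real zeroes of $F$ are exactly the square
roots of the non-real zeroes of $\Phi_f$. The latter are therefore the zeroes of a
polynomial $P$ of degree $N/2$, and $F(z)/P(z^2)$ is entire with only real zeroes.

Let $S$ be the sum of the principal parts of $Q$ at its finitely many poles. It has no
real pole and vanishes at infinity, so $|S|$ is bounded by some $K$ on $\R$ and outside
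a disc. On this set, the entire function $E=(Q-S)/(1+K)$ satisfies
$|E|\leq\max(1,|Q|)$. By \eqref{eq:mean} and Lemma \ref{lem:reflect}, $E$ is constant.
Hence $Q$ is bounded at infinity, and the entire function $p=PQ$ is a polynomial of
degree at most $N/2$. It is non-zero because $g\neq0$, and
\begin{equation}
\label{eq:form}
G(z)=p(z^2)\,\frac{F(z)}{P(z^2)} .
\end{equation}
The non-real zeroes of $G$ are thus among the at most $N$ zeroes of $p(z^2)$.
\end{proof}

\begin{remark}
Formula \eqref{eq:form} shows that $I(f)$ spans a space of dimension at most $N/2+1$.
This more precise description, which the original proof also provides, is the one used
in \cite{JMR} to construct an extremal with non-real zeroes.
\end{remark}

The support of $f$ played almost no role, and we get the following at no cost.

\begin{corollary}
\label{cor:decay}
Theorem \ref{th:main} remains true if, instead of having compact support, $f$ satisfies
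$\int_{\R^d}f(x)e^{c|x|^2}\dd x<+\infty$ for every $c>0$.
\end{corollary}

\begin{proof}
We have $2\pi|x_1|\sqrt R\leq c|x|^2+\pi^2R/c$. It follows that \eqref{eq:phi} defines
an entire function for $f$ and for each element of $I(f)$, and that
$$
\log\Phi_f(-R)\leq\frac{\pi^2R}{c}+\log\int_{\R^d}f(x)e^{c|x|^2}\dd x .
$$
As $c$ is arbitrary, $\log\Phi_f(-R)=o(R)$. This replaces the last inequality in
\eqref{eq:mean}, and the rest of the proof is unchanged.
\end{proof}

\begin{example}
Let $\ffi(x)=e^{-x^4}$ on $\R$. By a theorem of P\'olya \cite{Po}, {\it see also}
\cite{KKK}, the entire function $\widehat\ffi$ has only real zeroes. The function
$f=\ffi*\ffi$ belongs to $\Omega_1^+$ since $\widehat f=\widehat\ffi^{\,2}\geq0$, and
$$
0<f(x)=\int_\R e^{-(x/2+t)^4-(x/2-t)^4}\dd t\leq e^{-x^4/8}\int_\R e^{-2t^4}\dd t .
$$
By Corollary \ref{cor:decay}, $f$ is an extremal that vanishes nowhere.
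\end{example}

\section{Conclusion}

Both parts of Theorem \ref{th:main} come down to comparing two rates. Jensen's
inequality bounds the mean of $\log^+|Q|$ by $\log\Phi_f(-R)$, and the reflection gains
a factor $1/R$.

This also shows where the argument stops. For $f(x)=e^{-\pi|x|^2}$ one has
$\log\Phi_f(-R)=\pi R$, while $E(w)=\cos w$ shows that $o(R)$ cannot be replaced by
$O(R)$ in Lemma \ref{lem:reflect}. The Hermite functions, which are treated in
\cite{JMR} by means of Hardy's Uncertainty Principle, therefore lie just outside
Corollary \ref{cor:decay}. We have not addressed the questions on products and
convolutions of general extremals that are raised at the end of that paper.

\end{document}
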